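# A Short Proof of the Sinkhorn and Bethe Bounds for Permanents of Low Rank Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari, Charikar, Shiragur and Sidford (2020) proved that the scaled Sinkhorn permanent, and hence the Bethe permanent, approximates the permanent of an $N\times N$ matrix of non-negative rank at most $k$ within a factor $\exp(O(k\log(N/k)))$. We give a short proof, with the explicit factor $(9N/k)^{k/2}$.

After scaling, the permanent is the probability that $N$ independent balls fill $N$ bins, and a non-negative factorization gives each ball one of $k$ colours. We condition on the colours and replace the $k$ colour counts by Poisson variables. The bins become independent, and the bound follows from $\lambda e^{-\lambda}\le 1/e$.

## 1 Introduction

Profile maximum likelihood (PML) is a general method for estimating symmetric properties of a distribution from $n$ samples [ADOS16]. Its objective is proportional to the permanent of a non-negative matrix with $O(\sqrt n)$ distinct columns. Vontobel [Von12] proposed replacing this permanent by the efficiently computable Bethe permanent. For general $N\times N$ matrices, the worst-case error of this replacement is a factor $2^{N/2}$ [AR18], which is too large for the application.

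The main theorem of [ACSS20] shows that the error is governed by the non-negative rank, both for the Bethe permanent and for the simpler scaled Sinkhorn permanent. Its proof takes several pages of entropy computations. A second route is now available through Lavi's determination of the largest permanent of a stochastic matrix of given rank [Lav26a, Lav26b].

Here we prove the theorem by one comparison between two balls-and-bins experiments. The rounding algorithm for PML in [ACSS20] is a separate argument, which we do not revisit.

**Organization of the paper:** Section 2 fixes notation. Section 3 states the theorem and compares it with earlier work. Section 4 proves it, and Section 5 shows that the factor is nearly optimal. Appendix A proves the classical lower bound that we use. Appendix B, which the main proof does not need, treats ordinary rank.

### 1.1 Overview of Techniques

Scaling rows and columns does not change the ratio between the permanent and the Sinkhorn permanent. It therefore suffices to show that a doubly stochastic matrix of non-negative rank at most $k$ has permanent close to $e^{-N}$.

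If a Poisson number of balls is thrown, the bin loads are independent, and each equals one with probability at most $1/e$. This accounts for the factor $e^{-N}$. Returning to the original experiment requires $k$ Poisson variables to equal their means. Each such event has probability of order at least $\sqrt{k/N}$ on geometric average, which accounts for the approximation factor.

## 2 Preliminaries

We write $\mathbf 1$ for an all-ones vector and $J$ for an all-ones matrix, and we set $0^0=1$. A matrix $A\in\mathbb R_{\ge0}^{N\times N}$ has *non-negative rank at most $k$* if $A=VW$ with $V\in\mathbb R_{\ge0}^{N\times k}$ and $W\in\mathbb R_{\ge0}^{k\times N}$. Its permanent is $\operatorname{perm}(A)=\sum_{\sigma\in S_N}\prod_x A_{x,\sigma(x)}$.

Let $\mathbf K_{rc}$ be the set of doubly stochastic $N\times N$ matrices. For $Q\in\mathbf K_{rc}$ put
$$\mathrm U(A,Q)=\sum_{x,y}Q_{xy}\log\frac{A_{xy}}{Q_{xy}} .$$
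A term is $0$ if $Q_{xy}=0$, and $-\infty$ if $Q_{xy}>0=A_{xy}$.

**Definition 2.1.** The Sinkhorn, scaled Sinkhorn and Bethe permanents of $A$ are
$$\operatorname{sinkhorn}(A)=\max_{Q\in\mathbf K_{rc}}e^{\mathrm U(A,Q)},\qquad \operatorname{scaledsinkhorn}(A)=e^{-N}\operatorname{sinkhorn}(A),$$
$$\operatorname{bethe}(A)=\max_{Q\in\mathbf K_{rc}}e^{\mathrm U(A,Q)}\prod_{x,y}(1-Q_{xy})^{1-Q_{xy}} .$$

We use three classical facts.

**Lemma 2.2 (Stirling's approximation).** *For every integer $a\ge0$,*
$$(a/e)^a\le a!\le\sqrt{1+8a}\,(a/e)^a .$$

For $a\ge1$ this weakens the usual bounds $\sqrt{2\pi a}\,(a/e)^a\le a!\le e\sqrt a\,(a/e)^a$, since $e^2<8$.

**Lemma 2.3 (Poisson splitting).** *Let $W$ be a row-stochastic $k\times N$ matrix, and let $X_1,\dots,X_k$ be independent Poisson variables with means $\alpha_1,\dots,\alpha_k\ge0$. For each $j$, throw $X_j$ balls, each landing independently in bin $y$ with probability $W_{jy}$. Then the bin loads are independent Poisson variables with means $\lambda_y=\sum_j\alpha_jW_{jy}$.*

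*Proof.* The joint generating function of the loads is
$$\prod_j\exp\Big(\alpha_j\Big(\sum_yW_{jy}s_y-1\Big)\Big)=\prod_ye^{\lambda_y(s_y-1)}.\qquad\square$$

**Lemma 2.4 ([Ban76, Fri79]).** *Every $B\in\mathbf K_{rc}$ satisfies $\operatorname{perm}(B)\ge e^{-N}$.*

This weak form of the van der Waerden inequality is needed only for the lower bound in the theorem. Appendix A gives a complete proof.

## 3 Results

The following is Theorem 3.1 of [ACSS20], with an explicit constant.

**Theorem 3.1 (Scaled Sinkhorn approximation for low non-negative rank).** *Let $1\le k\le N$, and let $A\in\mathbb R_{\ge0}^{N\times N}$ have non-negative rank at most $k$. Then*
$$\operatorname{scaledsinkhorn}(A)\le\operatorname{perm}(A)\le\Big(\frac{9N}{k}\Big)^{k/2}\operatorname{scaledsinkhorn}(A).$$

The factor is $\exp(O(k\log(N/k)))$. For $k$ close to $N$, the logarithm must be read as $\log(2N/k)$, both here and in [ACSS20], because the identity matrix has ratio $e^N$.

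**Corollary 3.2 (Bethe approximation for low non-negative rank).** *Under the same hypotheses,*
$$\operatorname{bethe}(A)\le\operatorname{perm}(A)\le(9N/k)^{k/2}\operatorname{bethe}(A).$$

*Proof.* The first inequality holds for all non-negative matrices, by a theorem of Gurvits [Gur11] based on Schrijver [Sch98]. For the second, $(1-q)^{1-q}\ge e^{-q}$ on $[0,1]$ gives $\operatorname{bethe}(A)\ge\operatorname{scaledsinkhorn}(A)$, and Theorem 3.1 applies. $\square$

### 3.1 Related work

**Sources of the ingredients:** Diagonal scaling is due to Sinkhorn [Sin64], and its use for approximating permanents to Linial, Samorodnitsky and Wigderson [LSW98]. Comparing a fixed number of balls with a Poisson number is a textbook device. The one-colour version of inequality (1) below is the Poisson approximation of [MU05, Section 5.4]. Colouring the balls is a probabilistic reading of multilinearity, which also underlies Barvinok's expansion of low rank permanents [Bar96]. Our contribution is the observation that colouring and Poissonization together prove the upper bound outright.

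**Comparison to [ACSS20]:** That proof first treats matrices with $k$ distinct columns, using either a KL divergence argument or the Bregman–Minc inequality. It then applies Barvinok's expansion, keeps the largest term, and multiplies the doubly stochastic witnesses of that term's two factors. A further entropy computation shows that the product is a witness for $A$.

We use none of these steps. Because we work with a stochastic matrix, conditioning on the colours produces a convex combination. There are no terms to count and no witnesses to combine.

**Comparison to [Lav26a, Lav26b]:** Settling his conjecture from [Lav18], Lavi proved that a stochastic matrix of ordinary rank at most $k$ has permanent at most $\prod_{j=1}^k t_j!/t_j^{t_j}$, where $t_1,\dots,t_k$ is the balanced partition of $N$. With scaling and Lemmas 2.2 and 2.4, this implies Theorem 3.1. It is the closest earlier work, and it is a stronger result, so we claim no new bound.

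His proofs first find a row or column whose entries are all small, using Tverberg's theorem and linear programming duality in [Lav26a] and a vector packing theorem in [Lav26b]. They then expand along it, solve an extremal problem for the coefficients, and induct on $N$. If only the order of magnitude is wanted, a trace bound noted in [Lav26a] can replace the geometry and the extremal problem can be relaxed. One must still find the line, estimate the expansion and accumulate the losses through the induction. Lemma 4.1 replaces that whole scheme by the single inequality (1).

## 4 The Sinkhorn permanent of low non-negative rank matrices

Section 4.1 contains the entire rank-dependent argument. Section 4.2 is the standard reduction to doubly stochastic matrices.

### 4.1 The stochastic case

**Lemma 4.1.** *If $B$ is a row-stochastic $N\times N$ matrix of non-negative rank at most $k$, then*
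$$\operatorname{perm}(B)\le e^{-N}(1+8N/k)^{k/2}.$$

*Proof.* Write $B=VW$ with non-negative factors. Move each row sum of $W$ into the corresponding column of $V$, replacing any zero row of $W$ by a probability vector. Then $W$ is row stochastic, and so is $V$, because $V\mathbf 1=VW\mathbf 1=\mathbf 1$.

Throw $N$ balls independently into $N$ bins. Ball $x$ takes colour $j$ with probability $V_{xj}$, and a ball of colour $j$ lands in bin $y$ with probability $W_{jy}$. Thus ball $x$ lands in bin $y$ with probability $B_{xy}$, and $\operatorname{perm}(B)$ is the probability of the event $E$ that every bin receives exactly one ball.

Let $p(\alpha)$ be the probability of $E$ when $\alpha_j$ balls of colour $j$ are thrown for each $j$. Conditioning on the colours shows that $\operatorname{perm}(B)$ is an average of values $p(\alpha)$ with $\sum_j\alpha_j=N$. It suffices to bound each of them.

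Fix such an $\alpha$, and throw instead $X_j$ balls of colour $j$, where the $X_j$ are independent Poisson variables with means $\alpha_j$. By Lemma 2.3, the loads are now independent Poisson variables, with some means $\lambda_y$. Since $\lambda e^{-\lambda}\le1/e$,
$$p(\alpha)\Pr(X=\alpha)=\Pr(E\text{ and }X=\alpha)\le\Pr(E)=\prod_y\lambda_ye^{-\lambda_y}\le e^{-N}.\tag{1}$$
By Lemma 2.2 and the AM–GM inequality,
$$\frac1{\Pr(X=\alpha)}=\prod_{j=1}^k\frac{\alpha_j!}{(\alpha_j/e)^{\alpha_j}}\le\prod_{j=1}^k\sqrt{1+8\alpha_j}\le\Big(1+\frac{8N}k\Big)^{k/2}.\qquad\square$$

### 4.2 Generalization to non-negative matrices

The next lemma collects standard properties of scaling. None of them involves the rank.

**Lemma 4.2.**

1. *If $B\in\mathbf K_{rc}$, then $\operatorname{sinkhorn}(B)=1$.*
2. *If $A$ has positive entries, there are positive diagonal matrices $L,R$ with $B=LAR\in\mathbf K_{rc}$. Moreover, $\operatorname{perm}(A)=\operatorname{perm}(B)\operatorname{sinkhorn}(A)$.*
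3. *If $A_\epsilon\ge A\ge0$ entrywise and $A_\epsilon\to A$, then $\operatorname{sinkhorn}(A_\epsilon)\to\operatorname{sinkhorn}(A)$.*

*Proof.* (1) The inequality $\log t\le t-1$ gives $\mathrm U(B,Q)\le\sum_{x,y}(B_{xy}-Q_{xy})=0$, with equality at $Q=B$.

(2) Minimize $f(s)=\sum_x\log\sum_yA_{xy}e^{s_y}$ on the hyperplane $\sum_ys_y=0$. A minimizer exists because $f(s)\ge N(\max_ys_y+\log\min_{x,y}A_{xy})$. At the minimizer, set
$$B_{xy}=\frac{A_{xy}e^{s_y}}{\sum_zA_{xz}e^{s_z}}.$$
This matrix is row stochastic. Its column sums are the partial derivatives of $f$, which are equal by the Lagrange condition, and hence equal to $1$.

For every $Q\in\mathbf K_{rc}$ we have $\mathrm U(LAR,Q)=\mathrm U(A,Q)+\log\det(LR)$. So scaling multiplies both $\operatorname{perm}$ and $\operatorname{sinkhorn}$ by $\det(LR)$, and part 1 gives the identity.

(3) Monotonicity gives $\operatorname{sinkhorn}(A_\epsilon)\ge\operatorname{sinkhorn}(A)$. Each term $q\log(a/q)$ is upper semicontinuous in $(a,q)$. Hence, along any subsequence on which the maximizers $Q_\epsilon$ converge to some $Q$,
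$$\limsup e^{\mathrm U(A_\epsilon,Q_\epsilon)}\le e^{\mathrm U(A,Q)}\le\operatorname{sinkhorn}(A).$$
Compactness of $\mathbf K_{rc}$ completes the proof. $\square$

*Proof of Theorem 3.1.* Write $A=VW$. First suppose that $A$ is positive. The matrix $B=(LV)(WR)$ of Lemma 4.2 is doubly stochastic and has non-negative rank at most $k$. By Lemmas 2.4 and 4.1,
$$\frac{\operatorname{perm}(A)}{\operatorname{scaledsinkhorn}(A)}=e^N\operatorname{perm}(B)\in\big[\,1,\ (9N/k)^{k/2}\,\big].$$
For general $A$, apply the two resulting inequalities to the positive matrices $A_\epsilon=(V+\epsilon J)(W+\epsilon J)$. Then let $\epsilon\downarrow0$, using part 3 of Lemma 4.2. $\square$

## 5 Lower bound for the approximation factor

We use the block diagonal example of [ACSS20]. Suppose that $a=N/k$ is an integer, and let $B$ have $k$ diagonal blocks of size $a\times a$, each with all entries $1/a$. Then $B$ is doubly stochastic and has non-negative rank $k$. By Lemma 4.2 and Stirling's bound,
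$$\frac{\operatorname{perm}(B)}{\operatorname{scaledsinkhorn}(B)}=\Big(\frac{a!}{(a/e)^a}\Big)^k\ge\Big(\frac{2\pi N}k\Big)^{k/2}.$$
So the exponent $k/2$ in Theorem 3.1 is optimal, and the constant $9$ cannot be reduced below $2\pi$.

## A Proof of the classical lower bound

The argument follows the tensoring idea of Bang and Friedland [Ban76, Fri79]. We include it so that Theorem 3.1 depends on no outside permanent inequality.

*Proof of Lemma 2.4.* For a non-negative $d\times d$ matrix $C$, let $C^{(m)}$ be obtained by replacing each entry $c$ by an $m\times m$ block with all entries $c/m$. We view permanents as weighted counts of perfect matchings, and first show that
$$\operatorname{perm}(C^{(2)})\le\operatorname{perm}(C)^2.\tag{2}$$

Take a perfect matching for $C^{(2)}$ and merge the two copies of each vertex. The result is a 2-regular bipartite multigraph, so its edges split into two perfect matchings $\sigma,\tau$ for $C$. The original matching is determined by $(\sigma,\tau)$ together with the copy of each of the $2d$ vertices that $\sigma$ uses. Hence at most $4^d$ matchings give the same pair. Each has weight $4^{-d}\prod_xC_{x,\sigma(x)}C_{x,\tau(x)}$, which proves (2).

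Iterating (2) gives $\operatorname{perm}(B)^m\ge\operatorname{perm}(B^{(m)})$ whenever $m$ is a power of two.

By Birkhoff's theorem, matrices with dyadic rational entries are dense in $\mathbf K_{rc}$. By continuity we may therefore assume that $M=mB$ is an integer matrix for all large powers of two $m$. Exactly $(m!)^{2N}/\prod_{x,y}M_{xy}!$ matchings for $B^{(m)}$ have $M_{xy}$ edges in block $(x,y)$ for every $x,y$. Each has weight $\prod_{x,y}(M_{xy}/m^2)^{M_{xy}}$. Since $\sum_{x,y}M_{xy}=mN$, Lemma 2.2 gives
$$\operatorname{perm}(B)^m\ge\Big(\frac{m!}{m^m}\Big)^{2N}\prod_{x,y}\frac{M_{xy}^{M_{xy}}}{M_{xy}!}\ge e^{-2mN}\,e^{mN}\,(1+8m)^{-N^2/2}.$$
Take $m$-th roots and let $m\to\infty$. $\square$

## B Alternative proof for ordinary rank

A Gaussian integral gives an equally short proof under the weaker hypothesis of ordinary rank, with a larger constant in the exponent. It adapts the argument of Han and Niles-Weed [HNW24] for positive semidefinite doubly stochastic matrices.

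We use Wick's formula [Bar17, Section 3.1.4]. If $f_1,\dots,f_N,h_1,\dots,h_N$ are complex linear forms in a standard complex Gaussian vector, then
$$\mathbb E\prod_xf_x\overline{h_x}=\operatorname{perm}\big((\mathbb E f_x\overline{h_y})_{x,y}\big).$$

**Proposition B.1.** *If $A\in\mathbb R_{\ge0}^{N\times N}$ has rank at most $k$, where $1\le k\le N$, then*
$$\operatorname{perm}(A)\le\binom{N+k-1}{N}\frac{N!}{N^N}\operatorname{sinkhorn}(A)\le3\sqrt N\Big(\frac{2eN}k\Big)^k\operatorname{scaledsinkhorn}(A).$$

*Proof.* If $A$ has a zero row or column, its permanent vanishes. Otherwise $A+\epsilon AJA$ is positive and has rank at most $k$. By Lemma 4.2, it therefore suffices to prove the first inequality for $B\in\mathbf K_{rc}$ of rank at most $k$.

Choose a real $N\times k$ matrix $G$ with orthonormal columns whose span contains the rows of $B$. Let $z=Gg$, where $g$ is a standard complex Gaussian vector in $\mathbb C^k$. Then
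$$\mathbb E[(Bz)_x\overline{z_y}]=(BGG^\top)_{xy}=B_{xy}.$$
Also $\|Bz\|_2\le\|z\|_2=\|g\|_2$, because $B$ is doubly stochastic. Wick's formula, AM–GM and Cauchy–Schwarz now give
$$\operatorname{perm}(B)=\mathbb E\prod_x(Bz)_x\overline{z_x}\le\mathbb E\Big(\frac{\|Bz\|_2\|z\|_2}N\Big)^N\le\frac{\mathbb E\|g\|_2^{2N}}{N^N}=\frac{k(k+1)\cdots(k+N-1)}{N^N}.$$
The last step uses that $\|g\|_2^2$ has the Gamma distribution with shape $k$. This proves the first inequality. The second follows from Lemma 2.2 and $\binom{N+k-1}{N}\le\binom{2N}{k}\le(2eN/k)^k$. $\square$
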